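\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HE}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Peano covering maps over Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peano covering maps, homotopically Hausdorff spaces, analytic sets}
\subjclass[2020]{Primary 55Q52; Secondary 57M10, 54F15, 03E15}

\begin{abstract}
We construct a two-dimensional Peano continuum that is strongly homotopically Hausdorff but has neither a simply connected Peano covering nor well-defined transfinite products in its fundamental group. This settles a problem of Brodskiy, Dydak, Labuz and Mitra for Peano continua and answers both parts of a question of Brazas. Moreover, having a simply connected Peano covering is a $\mathbf\Pi^1_2$-complete property of Peano continua, even among the two-dimensional strongly homotopically Hausdorff ones.

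Both results come from a realization theorem. A normal subgroup $N$ of the fundamental group of a Peano continuum $Y$ is the kernel of $\pi_1(Y)\to\pi_1(X)$ for some Peano continuum $X\supset Y$ if and only if $N$ is analytic, and $X$ can be chosen to have the same path lifting and separation properties as $Y$ has relative to $N$.

We also show that the subgroups corresponding to Peano coverings, normal or not, are exactly the closed subgroups for a natural translation-invariant topology on the fundamental group. For the Hawaiian Earring no group topology has that property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space with complicated local structure may have few classical coverings and still have many coverings defined by lifting properties. Those were introduced by Fischer and Zastrow \cite{FZ} and developed into the theory of Peano covering maps by Brodskiy, Dydak, Labuz and Mitra \cite{BDLM}. Up to equivalence, the Peano covering maps between path-connected spaces are those endpoint projections $p_H\colon\widehat X_H\to X$, $H\le\pi_1(X,x_0)$, for which lifts of paths are unique. This paper concerns the question of which subgroups $H$ occur.

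We use the following terms.

\begin{definition}\label{BasicDef}
$H$ is a {\bf Peano subgroup} if $p_H$ is a Peano covering map. A {\bf Peano continuum} is a connected and locally connected compact metrizable space. A subgroup of the fundamental group of a Peano continuum $(Y,y_0)$ is {\bf analytic} if the loops representing its elements form an analytic subset of the Polish space $\Omega(Y)$ of loops at $y_0$.
\end{definition}

The criterion of \cite[Theorem 4.6]{BDLM} uses a coarser topology on the set $\widehat X_H$, one that makes $\pi_1(X,x_0)$ a topological group. For that topology and normal $H$, lifts of paths are unique if and only if $H$ is closed. For Peano subgroups it gives only the first of the two implications
$$H\text{ closed and normal}\ \Rightarrow\ H\text{ Peano}\ \Rightarrow\ X\text{ homotopically Hausdorff rel.\ }H.$$
Problem 7.12 of \cite{BDLM} asks whether the second implication can be reversed for the trivial subgroup. Problem 7.11 asks for a characterization of the spaces whose trivial subgroup is Peano, that is, of the spaces with a simply connected Peano covering.

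A weaker sufficient condition was found in \cite{FRVZ}. Brazas and Fischer \cite{BF} characterized Peano subgroups of metrizable spaces by means of maps from a test space. Virk and Zastrow \cite{VZ} constructed a homotopically Hausdorff space with no simply connected Peano covering. Brazas \cite{BraD} gave a locally path-connected metric example, and proved that a metrizable space has such a covering if and only if transfinite products are well defined in its fundamental groupoid. The case of Peano continua was left open. Question 7.2 of \cite{BraS} asks whether a homotopically Hausdorff Peano continuum must have well-defined transfinite products in its fundamental group, or in its fundamental groupoid. For the fundamental group, \cite{BraD} records the question as open even without compactness.

Our basic result is \ref{Realization}. It converts any analytic normal subgroup for one Peano continuum into the trivial subgroup for another, preserving the relevant properties and raising dimension by at most one. Applied to a subgroup of the Hawaiian Earring group it answers both parts of Brazas' question in the negative (see \ref{MainExample}). The example is strongly homotopically Hausdorff and has the least possible dimension.

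A version of that example with parameters determines the descriptive complexity of Problem 7.11 for Peano continua: the class in question is $\mathbf\Pi^1_2$-complete (see \ref{Complete}). Thus the characterization of \cite{BF} has the lowest possible projective complexity, and no Borel, analytic or coanalytic condition can replace it.

Finally, we return to closedness. In \ref{ClosedThm} we show that there is a natural topology on the fundamental group for which both directions of the criterion hold for $\widehat X_H$ itself and for all subgroups $H$. In \ref{NoGroupTop} we show that no group topology can achieve this, even for normal subgroups.

Analytic subgroups of fundamental groups were studied by Corson \cite{Cor}, and Wu \cite{Wu} investigates which analytic equivalence relations arise as homotopy of loops. The sources of particular ideas are indicated where they are used. For descriptive set theory see \cite{Kec}, and for dimension theory see \cite{Eng}.

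\section{Properties of normal subgroups}

This section fixes notation and shows that three of the properties we study can be checked locally.

Let $X$ be path-connected and $H\le\pi_1(X,x_0)$. The points of $\widehat X_H$ are the classes $[\alpha]_H$ of paths starting at $x_0$, where $\alpha$ and $\beta$ are identified if $\alpha(1)=\beta(1)$ and $[\alpha\ast\beta^{-1}]\in H$. A basis consists of the sets
$$B_H([\alpha]_H,U)=\{[\alpha\ast\gamma]_H:\gamma\text{ is a path in }U\text{ starting at }\alpha(1)\},$$
where $U$ is an open neighborhood of $\alpha(1)$. For fixed $U$ those sets partition $p_H^{-1}(U)$. If $H$ is trivial we write $p\colon\widehat X\to X$.

By \cite[7.6 and 8.1]{BDLM} the following are equivalent: $H$ is Peano; two lifts of a path to $\widehat X_H$ with a common origin are always equal; the image of $\pi_1(p_H)$ is contained in $H$. Conjugates and intersections of Peano subgroups are Peano \cite[7.4 and 7.9]{BDLM}.

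Suppose $N$ is normal in $\pi_1(X,x_0)$. A loop $\lambda$ at any point of $X$ determines a conjugacy class in $\pi_1(X,x_0)/N$. We write $\lambda\in N$ if that class is trivial, and call two loops {\bf conjugate modulo $N$} if their classes coincide.

The Hawaiian Earring is denoted by $\HE$, its wedge point by $h_0$, and its circles, also regarded as loops, by $\ell_1,\ell_2,\ldots$. Put $\HE_n=\bigcup_{i\ge n}\ell_i$. By van Kampen's theorem $\pi_1(\HE)$ is the free product of $\pi_1(\HE_n)$ and the free group on $\ell_1,\ldots,\ell_{n-1}$.

\begin{definition}\label{Properties}
We consider four properties of a normal subgroup $N$ of $\pi_1(X,x_0)$.
\begin{itemize}
\item[(HH)] If $\lambda$ is a loop at $x$ and every neighborhood of $x$ contains a loop $\mu$ at $x$ with $\lambda\ast\mu^{-1}\in N$, then $\lambda\in N$.
\item[(SH)] If $\lambda$ is a loop and every neighborhood of some point $x$ contains a loop conjugate to $\lambda$ modulo $N$, then $\lambda\in N$.
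\item[(TP)] If maps $u,v\colon(\HE,h_0)\to(X,x)$ satisfy $u\ell_n\ast(v\ell_n)^{-1}\in N$ for all $n$, then $u\lambda\ast(v\lambda)^{-1}\in N$ for all loops $\lambda$ at $h_0$.
\item[(UP)] $N$ is a Peano subgroup.
\end{itemize}
The space $X$ has one of these properties if the trivial subgroup does. In that case we say, respectively, that $X$ is {\bf homotopically Hausdorff}, is {\bf strongly homotopically Hausdorff}, has {\bf well-defined transfinite products}, or has a {\bf simply connected Peano covering}.
\end{definition}

Clearly (SH) implies (HH). For metrizable $X$, (UP) implies (TP) and (TP) implies (HH), see \cite{BF}. We need the following known facts.

\begin{proposition}\label{OneDim}
A one-dimensional Peano continuum $Z$ has all four properties, and the null-homotopic loops form a closed subset of $\Omega(Z)$. The space $\widehat Z$ is homeomorphic to an $\mathbb R$-tree. In particular, two distinct points of $\widehat Z$ are joined by a unique arc, and that arc lies in the image of every path joining them.
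\end{proposition}

Indeed, $\pi_1(Z)\to\check\pi_1(Z)$ is injective \cite{EK}, which gives the first sentence by \cite{FZ}, \cite{FRVZ} and \cite{BF}. The rest is proved in \cite{FZ}.

\begin{lemma}\label{Local}
Fix one of the properties {\rm (HH), (TP), (UP)}, and let $N$ be normal in $\pi_1(X,x_0)$. Suppose every point of $X$ has an open neighborhood $W$, a family of maps $\rho_i\colon W\to X_i$ to path-connected spaces, and normal subgroups $N_i$ of $\pi_1(X_i)$ with the given property, such that for loops $\lambda$ in $W$
$$\lambda\in N\iff\rho_i\lambda\in N_i\text{ for all }i.$$
Then $N$ has the given property.
\end{lemma}

\begin{proof}
(HH). Let $\lambda$ and $x$ be as in the definition and choose $W$ for $x$. Replacing $\lambda$ by one of the loops $\mu$ we may assume it lies in $W$. Each $\rho_i\lambda$ satisfies the hypothesis of (HH) at $\rho_i(x)$. Hence $\rho_i\lambda\in N_i$ for all $i$, and $\lambda\in N$.

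(TP). Choose $W$ for $x$, and $n$ with $u(\HE_n)\cup v(\HE_n)\subset W$. Apply (TP) to the maps $\rho_iu$ and $\rho_iv$ on $\HE_n$. It follows that $u$ and $v$ agree modulo $N$ on $\pi_1(\HE_n)$. That group and $\ell_1,\ldots,\ell_{n-1}$ generate $\pi_1(\HE)$.

(UP). Let $\beta,\beta'$ be lifts of a path $\alpha$ with common origin $[\eta]_N$. By subdividing $\alpha$ we may assume it lies in one set $W$. By connectedness both lifts lie in $B=B_N([\eta]_N,W)$. Choose paths $\eta_i$ from the base-point of $X_i$ to $\rho_i(\eta(1))$, and put
$$\hat\rho_i([\eta\ast\gamma]_N)=[\eta_i\ast\rho_i\gamma]_{N_i}$$
for paths $\gamma$ in $W$. By hypothesis these functions are well defined on $B$, and together they separate the points of each fiber of $p_N|B$. They are continuous, since $\hat\rho_i$ sends $B_N(z,\rho_i^{-1}(O))$ into $B_{N_i}(\hat\rho_i(z),O)$. The paths $\hat\rho_i\beta$ and $\hat\rho_i\beta'$ are lifts of $\rho_i\alpha$ with a common origin, so they are equal for all $i$. Hence $\beta=\beta'$.
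\end{proof}

\section{Constructing Peano continua}

A normal subgroup can always be killed by attaching $2$-cells, as in \cite{BraD}, but in general the result is not compact. Here we kill it within the class of Peano continua. Throughout this section $(Y,y_0)$ is a non-degenerate Peano continuum and $N$ is a normal subgroup of $\pi_1(Y,y_0)$. A {\bf compactum} is a compact metrizable space.

\subsection{Compactifications without new paths}

Compactifications that add no paths to a given space have been used to realize groups as fundamental groups, see \cite{KR} and \cite{Vir}. We need a metrizable one for spaces that are not locally compact.

\begin{lemma}\label{Compactify}
Suppose $E$ is a Polish space, $\dim E\le1$, and $h$ is a map from $E$ to a compactum. There is a compactum $K\supset E$ such that $\dim K\le1$, $h$ extends over $K$, and every non-constant path in $K$ lies in $E$.
\end{lemma}

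\begin{proof}
Recall that a map $q\colon L'\to L$ between compactifications of $E$ which is the identity on $E$ satisfies $q^{-1}(E)=E$.

{\bf Claim.} For every metrizable compactification $L$ of $E$ there is such a map $q\colon L'\to L$, with $L'$ metrizable and $\dim L'\le1$, for which $q\alpha$ is constant whenever $\alpha$ is a path in $L'$ meeting $L'\setminus E$.

{\bf Proof of Claim.} Fix a metric $d$ on $L$. As $E$ is Polish, $L\setminus E$ is $\sigma$-compact. So there is a countable family $\mathcal F$ of non-empty compact subsets of $L\setminus E$ such that each point of $L\setminus E$ lies in members of $\mathcal F$ of arbitrarily small diameter. Consider
$$E\to L\times[-1,1]^{\mathcal F},\qquad x\mapsto\Big(x,\big(\sin\tfrac1{d(x,F)}\big)_{F\in\mathcal F}\Big).$$
This map extends over the \v Cech--Stone compactification $\beta E$, and $\dim\beta E=\dim E\le1$. The Marde\v si\'c factorization theorem \cite{Eng} says that a map from a compact Hausdorff space $B$ to a compactum factors through a surjection onto a compactum of dimension at most $\dim B$. We obtain a compactum $L'$ with $\dim L'\le1$ and coordinate maps $q\colon L'\to L$ and $\sigma_F\colon L'\to[-1,1]$. The map $E\to L'$ has dense image, and it is an embedding because its composition with $q$ is. By density,
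$$\sigma_F(z)=\sin\tfrac1{d(q(z),F)}\quad\text{whenever }q(z)\notin F.$$

Let $\alpha$ be a path in $L'$ and suppose $q\alpha$ meets $F$ but is not contained in $F$. On some open interval the function $d(q\alpha(t),F)$ is positive and tends to $0$ at an endpoint. Then $\sigma_F\alpha$ has no limit there, which is impossible. Consequently, if $\alpha$ meets $L'\setminus E$, then $q\alpha$ is contained in sets of arbitrarily small diameter. That proves the Claim.

Embed $E$ in the Hilbert cube and let $L_1$ be the closure of the graph of $h$. It is a metrizable compactification of $E$ over which $h$ extends. Apply the Claim repeatedly to get $L_1\leftarrow L_2\leftarrow\cdots$, and let $K$ be the inverse limit. Then $\dim K\le1$, $E$ embeds in $K$ diagonally, and $h$ extends over $K$. All coordinates of a point of $K\setminus E$ lie outside $E$. Hence all coordinates of a path through such a point are constant.
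\end{proof}

\subsection{Presentations of normal subgroups}

\begin{definition}\label{PresentationDef}
A {\bf presentation} of $N$ is a map $f\colon K\to Y$ from a compact metric space with $\dim K\le1$ and $y_0\in f(K)$ such that
\begin{itemize}
\item[a)] there is $\delta>0$ so that every simple closed curve in $K$ has diameter at least $\delta$,
\item[b)] $N$ is the normal closure of the loops $f|S$, where $S$ ranges over the simple closed curves in $K$.
\end{itemize}
\end{definition}

\begin{corollary}\label{PresentationExists}
If $N$ is analytic, then it has a presentation.
\end{corollary}

\begin{proof}
There is a continuous map $a\mapsto\gamma_a$ from the Baire space $\omega^\omega$ onto the set of loops $(S^1,1)\to(Y,y_0)$ that belong to $N$. Apply \ref{Compactify} to $E=\omega^\omega\times S^1$ and $h(a,z)=(\gamma_a(z),z)\in Y\times S^1$. The simple closed curves in $K$ are exactly the circles $\{a\}\times S^1$. The second coordinate of the extension of $h$ is uniformly continuous and maps each of them onto $S^1$, which gives a). The first coordinate $f$ satisfies b).
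\end{proof}

\begin{lemma}\label{Curves}
Suppose all simple closed curves in a path-connected metric space $W$ have diameter at least $\delta>0$. Then $\pi_1(W)$ is the normal closure of the simple closed curves in $W$.
\end{lemma}

\begin{proof}
A Peano continuum in $W$ of diameter less than $\delta$ contains no simple closed curve. So it is a dendrite and is contractible. Hence a path of diameter less than $\delta/2$ is homotopic rel.\ endpoints to an arc or a point in its image, and any loop is homotopic to a loop in a connected finite union $\Gamma$ of arcs of diameter less than $\delta/2$. If two of those arcs meet, their union is a dendrite, so their intersection is an arc or a point. Therefore $\Gamma$ is a finite graph, and for finite graphs the assertion is clear.
\end{proof}

Fix a presentation $f\colon K\to Y$ of $N$. We make $K$ locally connected by adding a null sequence of arcs, a device used in \cite{CMRZZ}. Choose a closed nowhere dense set $C\subset I=[0,1]$ and a continuous surjection $\phi\colon C\to K$. Put
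$$M=I\cup_\phi K,\qquad Z=M/K=I/C,$$
and let $g\colon M\to Z$ be the quotient map. Both spaces are metrizable continuous images of $I$, hence Peano continua. They are one-dimensional by the countable sum theorem.

Since $Y$ is path-connected and uniformly locally path-connected, $f\phi$ extends to a map $F\colon I\to Y$. That gives an extension of $f$ over $M$, again denoted by $f$. Choose $m_0\in K$ with $f(m_0)=y_0$ and put $z_0=g(m_0)$. Let $R$ be the kernel of $g_\ast\colon\pi_1(M,m_0)\to\pi_1(Z,z_0)$.

\begin{proposition}\label{Benign}
$N$ is the normal closure of $f_\ast(R)$.
\end{proposition}

\begin{proof}
Every simple closed curve in $K$ is collapsed by $g$, so $N$ is contained in that normal closure. For the other inclusion consider
$$M'=\{(m,z)\in M\times\widehat Z:g(m)=p(z)\}.$$
Exactly one point of $M'$ lies over $z\in\widehat Z$ if $p(z)\ne z_0$, and $K\times\{z\}$ lies over $z$ otherwise.

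Let $S$ be a simple closed curve in $M'$, and suppose its projection to $\widehat Z$ contains two distinct points $z_1,z_2$. By uniqueness of path lifts $p$ is not constant on the arc joining them, so that arc has an interior point $z$ with $p(z)\ne z_0$. Removing the point over $z$ from $S$ leaves a path-connected set whose projection contains $z_1$ and $z_2$ but not $z$. This contradicts \ref{OneDim}. Thus $S=S'\times\{z\}$ for some $z$ and some simple closed curve $S'\subset K$. In particular, in a product metric the diameters of such curves are bounded away from $0$.

Now let $[\lambda]\in R$. The loop $g\lambda$ lifts to a loop in $\widehat Z$, so $\lambda$ lifts to a loop $\lambda'$ in $M'$. Apply \ref{Curves} to the image of $\lambda'$ and project to $M$. We find that $[\lambda]$ is a product of conjugates of simple closed curves in $K$. Hence $f_\ast[\lambda]\in N$.
\end{proof}

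\subsection{Realization of kernels}

Let $X$ be the double mapping cylinder of
\begin{equation}\label{Cylinder}
Y\times Z\xleftarrow{\ (f,g)\ }M\xrightarrow{\ g\ }Z,
\end{equation}
and identify $Y$ with $Y\times\{z_0\}\subset X$. The extra factor $Z$ on the left prevents any collapse beyond $N$. This use of a product inside an amalgam is modeled on the proof of Higman's embedding theorem \cite{Hig}.

\begin{theorem}\label{Realization}
If $Y$ is a non-degenerate Peano continuum and $N$ is a normal subgroup of $\pi_1(Y,y_0)$, then the following conditions are equivalent:
\begin{itemize}
\item[a)] $N$ is analytic,
\item[b)] $N$ is the kernel of the homomorphism induced by a map from $Y$ to a Polish space,
\item[c)] there is a Peano continuum $X\supset Y$ with $\dim X\le\dim Y+1$ such that $N$ is the kernel of $\pi_1(Y,y_0)\to\pi_1(X,y_0)$, and each of {\rm (HH), (SH), (TP), (UP)} holds for $X$ if and only if it holds for $N$.
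\end{itemize}
Moreover, the double mapping cylinder of \eqref{Cylinder} satisfies {\rm c)} for any presentation of $N$.
\end{theorem}

\begin{proof}
c)$\implies$b) is obvious.

b)$\implies$a). Let $j\colon Y\to X$ be the map. The pairs $(\lambda,h)\in\Omega(Y)\times C(D^2,X)$ with $h|S^1=j\lambda$ form a closed subset of a Polish space. Its projection to $\Omega(Y)$ is the set of loops in $N$.

a)$\implies$c). By \ref{PresentationExists} it suffices to prove the last assertion. The double mapping cylinder $X$ is a connected compactum and a quotient of the disjoint union of the Peano continua $Y\times Z$, $M\times I$ and $Z$. So it is a Peano continuum. It is the union of the closed sets $Y\times Z$, $Z$ and $M\times[\frac1n,1-\frac1n]$, $n\ge3$. Since $\dim Y\ge1$, this gives $\dim X\le\dim Y+1$.

Let $U$ be the complement in $X$ of the end $Z$, and let $V$ be the complement of the end $Y\times Z$. The map $g$ and the projection of $Y\times Z$ onto $Z$ induce $\rho_Z\colon X\to Z$. The map $f$ and the projection onto $Y$ induce $\rho_Y\colon U\to Y$. Both $(\rho_Y,\rho_Z)\colon U\to Y\times Z$ and $\rho_Z\colon V\to Z$ are deformation retractions. By van Kampen's theorem $\pi_1(X)$ is the pushout of
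$$\pi_1(Y)\times\pi_1(Z)\leftarrow\pi_1(M)\to\pi_1(Z).$$
In the pushout $f_\ast(R)\times1$ becomes trivial, and so does $N\times1$ by \ref{Benign}. Put $G=(\pi_1(Y)/N)\times\pi_1(Z)$. Since $f_\ast(R)\subset N$, both $\pi_1(M)\to G$ and $\pi_1(M)\to\pi_1(Z)$ have kernel exactly $R$. Therefore
$$\pi_1(X)=G\ast_{\pi_1(M)/R}\pi_1(Z)$$
is an amalgamated free product along monomorphisms, and both factors embed in it \cite{Ser}. In other words:
\begin{enumerate}
\item a loop $\lambda$ in $U$ is null-homotopic in $X$ if and only if $\rho_Y\lambda\in N$ and $\rho_Z\lambda$ is null-homotopic,
\item a loop $\lambda$ in $V$ is null-homotopic in $X$ if and only if $\rho_Z\lambda$ is null-homotopic.
\end{enumerate}

By (1) the kernel of $\pi_1(Y)\to\pi_1(X)$ is $N$. Hence (HH), (TP) and (UP) pass from $X$ to $N$ by \ref{Local} applied to the inclusion $Y\to X$. They pass from $N$ to $X$ by (1), (2), \ref{OneDim} and \ref{Local}. Property (SH) passes from $X$ to $N$ because loops in $Y$ that are conjugate modulo $N$ are freely homotopic in $X$.

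Finally, suppose $N$ has (SH) and an essential loop $\lambda$ in $X$ is freely homotopic to loops $\mu_n$ converging to a point $x$. As $Z$ has (SH), all $\rho_Z\mu_n$ are null-homotopic. By (2), $x\notin V$, so we may assume that all $\mu_n$ lie in $U$. Each $\mu_n$ then determines the conjugacy class in $G$ of an element $(w_n,1)\ne1$.

The homomorphism $(\rho_Z)_\ast$ kills $(w_n,1)$ and is injective on the amalgamated subgroup. So $(w_n,1)$ fixes no edge of the Bass--Serre tree, and its only fixed vertex is the one with stabilizer $G$. An element of $\pi_1(X)$ conjugating $(w_1,1)$ to $(w_n,1)$ must fix that vertex, hence lies in $G$. Thus the loops $\rho_Y\mu_n$, which converge to $\rho_Y(x)$, are all conjugate modulo $N$. By (SH), $w_1=1$, a contradiction.
\end{proof}

\section{Homotopically Hausdorff continua}\label{SectionHH}

In view of \ref{Realization} we look for analytic normal subgroups that have (SH) but not (TP). Brazas \cite{BraD} separated (TP) from (UP) by restricting the order type of the set of circles around which a loop winds. That idea cannot be used directly, because (HH) and (TP) coincide for subgroups containing all commutators \cite{BF}. We count winding numbers along the edges of a tree instead.

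Index the circles $\ell_s$ of $\HE$ by the finite binary sequences $s$. Let $Y$ be the Hawaiian Earring with two circles $a_s,b_s$ for each $s$ and with wedge point $y_0$. Let $r\colon Y\to\HE$ send both $a_s$ and $b_s$ to $\ell_s$.

Put $T=\widehat{\HE}$. An {\bf edge} is a component of $T\setminus p^{-1}(h_0)$. It is an open subset of $T$ whose closure is an arc, and $p$ maps it homeomorphically onto some $\ell_s\setminus\{h_0\}$. We call $s$ its {\bf label}. The group $\pi_1(\HE)$ acts on $T$ by homeomorphisms preserving labels. The {\bf edges of an arc} $J\subset T$ are the edges contained in $J$, ordered along $J$.

\begin{definition}\label{DenseDef}
A set $\mathcal E$ of edges is {\bf dense in} an arc $J$ if $J$ has at least two edges and a member of $\mathcal E$ lies strictly between any two edges of $J$. By $\Sigma(\mathcal E)$ we denote the set of $\xi\in2^\omega$ such that $\mathcal E$ is dense in some arc all of whose edges are labeled by initial segments of $\xi$.
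\end{definition}

Notice $\Sigma(\mathcal E)$ is empty for finite $\mathcal E$, is monotone in $\mathcal E$, and does not change when $\mathcal E$ is translated by an element of $\pi_1(\HE)$. Also
\begin{equation}\label{Union}
\Sigma(\mathcal E\cup\mathcal E')=\Sigma(\mathcal E)\cup\Sigma(\mathcal E').
\end{equation}
Indeed, if $\mathcal E\cup\mathcal E'$ is dense in $J$ and $\mathcal E$ is not, then $J$ has two edges with no member of $\mathcal E$ between them. The set $\mathcal E'$ is dense in the smallest subarc containing those two edges.

Given $\lambda\in\Omega(Y)$, let $\hat\lambda$ be the lift of $r\lambda$ starting at the base-point of $T$. A {\bf pass} of $\lambda$ is a component $(t,t')$ of $\lambda^{-1}(Y\setminus\{y_0\})$ such that $\lambda|[t,t']$ has degree $\pm1$ in the circle containing it. That degree is the {\bf sign} of the pass. By uniform continuity there are finitely many passes along each circle. During a pass $\hat\lambda$ crosses one edge $e$, and we say the pass is {\bf over} $e$.

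For an edge $e$ with label $s$, let $c_\lambda(e)$ be the sum of the signs of those passes over $e$ that go along $b_s$. The set of edges with $c_\lambda(e)\ne0$ is denoted by $\supp c_\lambda$. Its members lie in $\hat\lambda(I)$.

\begin{lemma}\label{Cocycle}
The function $c_\lambda$ depends only on $[\lambda]\in\pi_1(Y,y_0)$. If $w,w'\in\ker r_\ast$ and $k\in\pi_1(Y,y_0)$, then
$$c_{ww'}=c_w+c_{w'},\qquad c_{kwk^{-1}}=r_\ast(k)\cdot c_w,$$
where $\pi_1(\HE)$ acts on functions of edges by translation.
\end{lemma}

\begin{proof}
Let $e$ have label $s$. On $\{(y,z)\in Y\times T:r(y)=p(z)\}$ put $\chi_e(y,z)=y$ if $z\in e$ and $y\in b_s$, and $\chi_e(y,z)=y_0$ otherwise. This function to the circle $b_s$ is continuous on the two closed sets given by $z\notin e$ and by $z\in\bar e$, hence continuous. The number $c_\lambda(e)$ is the degree of the loop $\chi_e(\lambda,\hat\lambda)$. Homotopies rel.\ endpoints lift to $T$, so it depends only on $[\lambda]$.

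Counting the passes of a concatenation gives $c_{kk'}=c_k+r_\ast(k)\cdot c_{k'}$ for all $k,k'\in\pi_1(Y,y_0)$. Both formulas follow.
\end{proof}

For $A\subset2^\omega$ put
$$N_A=\{w\in\ker r_\ast:\Sigma(\supp c_w)\subset A\}.$$
By \eqref{Union} and \ref{Cocycle} it is a normal subgroup of $\pi_1(Y,y_0)$.

\begin{proposition}\label{NA}
Every $N_A$ has {\rm (SH)}. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[a)] $A=2^\omega$,
\item[b)] $N_A$ has {\rm (UP)},
\item[c)] $N_A$ has {\rm (TP)}.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $w\in\pi_1(Y,y_0)$ is conjugate modulo $N_A$ to a loop in every neighborhood of $y$. If $y\ne y_0$, then $y$ has a contractible neighborhood and $w\in N_A$. If $y=y_0$, then for every $n$
$$w=\nu_nk_nw_nk_n^{-1},$$
where $\nu_n\in N_A$ and $w_n$ is represented by a loop $\lambda_n$ using only circles $a_s,b_s$ with $s$ of length at least $n$. Since $r_\ast(w)$ is conjugate to each $r_\ast(w_n)$ and $\HE$ has (SH), $w$ and all $w_n$ lie in $\ker r_\ast$. Thus
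$$c_w=c_{\nu_n}+r_\ast(k_n)\cdot c_{w_n}.$$

Let $\xi\in\Sigma(\supp c_w)$ and let $J$ be an arc as in \ref{DenseDef}. Choose an edge $e$ of $J$ lying between two others. Then $\supp c_w$ is dense in both components of $J\setminus e$. Take $n$ greater than the length of the label of $e$. The support of $r_\ast(k_n)\cdot c_{w_n}$ lies in the path-connected set $r_\ast(k_n)\cdot\hat\lambda_n(I)$. That set misses $e$, so by \ref{OneDim} it misses one component $J'$ of $J\setminus e$. On the edges of $J'$ we have $c_w=c_{\nu_n}$. Hence $\xi\in\Sigma(\supp c_{\nu_n})\subset A$. This proves $w\in N_A$, and so (SH).

a)$\implies$b). In this case $N_A=\ker r_\ast$. Use \ref{OneDim} and \ref{Local}.

b)$\implies$c) was recalled after \ref{Properties}.

c)$\implies$a). Define $u,v\colon\HE\to Y$ by $u\ell_s=b_s$ and $v\ell_s=a_s$. The loop $b_s\ast a_s^{-1}$ lies in $\ker r_\ast$ and its support is a single edge, so it belongs to $N_A$.

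Given $\xi\in2^\omega$, let $\lambda$ be the loop in $\HE$ that sends the middle-thirds Cantor set to $h_0$ and runs along $\ell_{\xi|n}$ on the $n$-th gap, in some enumeration of the gaps. If $t<t'$ and $\lambda(t)=\lambda(t')$, then $\lambda|[t,t']$ runs along some circle exactly once, so it is essential. Therefore the lift of $\lambda$ to $T$ is injective. Its image is an arc $J$ whose edges correspond to the gaps. They are densely ordered and labeled by initial segments of $\xi$. For $w=[u\lambda\ast(v\lambda)^{-1}]$ we have $c_w=1$ on all edges of $J$, so $\xi\in\Sigma(\supp c_w)$. By (TP), $w\in N_A$. Hence $\xi\in A$.
\end{proof}

\begin{theorem}\label{MainExample}
There is a two-dimensional strongly homotopically Hausdorff Peano continuum that has neither well-defined transfinite products nor a simply connected Peano covering.
\end{theorem}

\begin{proof}
The subgroup $N_\emptyset$ is analytic by \ref{AnalyticLemma}. Apply \ref{NA} and \ref{Realization}. The resulting continuum has dimension at most $2$, and it is not one-dimensional by \ref{OneDim}.
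\end{proof}

Theorem 1.1 of \cite{BraD} can be made compact as well. The subgroup used there consists of the loops that wind around a scattered set of circles. We replace scattered sets by nowhere dense ones to obtain a Borel condition.

\begin{example}\label{TPnotUP}
There is a two-dimensional Peano continuum with well-defined transfinite products and no simply connected Peano covering.
\end{example}

\begin{proof}
Let $Y'$ be the interval $I$ with a circle attached at each rational $q\in I$, the diameters of the circles tending to $0$. Let $\deg_q\lambda$ be the winding number of a loop $\lambda$ around the circle at $q$. Let $N$ consist of the classes of loops for which $\{q:\deg_q\lambda\ne0\}$ is nowhere dense in $I$. It is a normal subgroup. Its loops form a Borel set, since each $\deg_q$ is continuous on $\Omega(Y')$. By \ref{Realization} and \ref{OneDim} it suffices to show that $N$ has (TP) but not (UP).

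Let $u,v,\lambda$ be as in (TP), and let $t$ be the image of $u(h_0)$ under the retraction $Y'\to I$. For every $n$, $\lambda$ is homologous to a combination of $\ell_1,\ldots,\ell_{n-1}$ and a loop in $\HE_n$. Hence, for every neighborhood $O$ of $t$, the set $\{q:\deg_qu\lambda\ne\deg_qv\lambda\}$ is contained in the union of $O$ and a nowhere dense set. So it is nowhere dense, and (TP) holds.

Call a path {\bf finite} if it lies in the union of $I$ and finitely many circles. Finite loops belong to $N$. So a section of $p_N$ is well defined by sending $y$ to the class of any finite path from the base-point to $y$. It is continuous because nearby points are joined by small finite paths. Thus $\pi_1(p_N)$ is onto. However, the loop that goes along $I$, once around every circle on the way, and then straight back is not in $N$. Hence $N$ is not Peano.
\end{proof}

The continuum in \ref{MainExample} embeds in $\mathbb R^5$, while every planar Peano continuum has a simply connected Peano covering (see \cite{FZ1} and \cite{FZ}). We do not know the least dimension of a Euclidean space containing an example.

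\begin{problem}
Does every homotopically Hausdorff Peano continuum in $\mathbb R^3$ have a simply connected Peano covering?
\end{problem}

\section{Simply connected Peano coverings}

Here we measure the difficulty of recognizing continua with a simply connected Peano covering. Let $Q=[0,1]^\omega$, and let $\mathcal K(Q)$ be the Polish space of its non-empty compact subsets. Let $\mathcal P\subset\mathcal K(Q)$ consist of the Peano continua with (UP).

Recall that a subset $S$ of a Polish space is $\mathbf\Pi^1_2$ if there is an analytic set $A$ such that
$$x\in S\iff(x,\xi)\in A\text{ for all }\xi\in2^\omega.$$
We write $A_x=\{\xi:(x,\xi)\in A\}$. The next result is analogous to Becker's theorem that simple connectedness of compact subsets of $\mathbb R^4$ is $\mathbf\Pi^1_2$-complete (see \cite{Kec}).

\begin{theorem}\label{Complete}
The set $\mathcal P$ is $\mathbf\Pi^1_2$. For every $\mathbf\Pi^1_2$ set $S\subset2^\omega$ there is a Borel map $x\mapsto X_x$ from $2^\omega$ to $\mathcal K(Q)$ such that
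\begin{itemize}
\item[a)] each $X_x$ is a two-dimensional strongly homotopically Hausdorff Peano continuum,
\item[b)] $X_x\in\mathcal P$ if and only if $x\in S$.
\end{itemize}
\end{theorem}

\begin{proof}
By \cite{BF} there is a Peano continuum $\mathbb D$ with loops $d_1,d_2,\ldots$ and $d_\infty$ such that a path-connected metrizable space $X$ has (UP) if and only if the following holds: for every map $h\colon\mathbb D\to X$, if all $hd_n$ are null-homotopic, then so is $hd_\infty$. For a fixed loop $d$, the pairs $(X,h)\in\mathcal K(Q)\times C(\mathbb D,Q)$ with $h(\mathbb D)\subset X$ and $hd$ null-homotopic in $X$ form an analytic set. So the criterion applies a universal quantifier to a Boolean combination of analytic sets, and it is $\mathbf\Pi^1_2$. The Peano continua in $Q$ are the images of paths, so they form an analytic set. Hence $\mathcal P$ is $\mathbf\Pi^1_2$.

Given $S$, choose an analytic set $A$ as above, so that $x\in S$ if and only if $A_x=2^\omega$. Let $Y\subset Q$ be the Hawaiian Earring of Section \ref{SectionHH}. By \ref{AnalyticLemma} there is a continuous map $a\mapsto(x_a,\gamma_a)$ from $\omega^\omega$ onto $\{(x,\lambda):[\lambda]\in N_{A_x}\}$. Apply \ref{Compactify} to
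$$\omega^\omega\times S^1\to2^\omega\times Y\times S^1,\qquad(a,z)\mapsto(x_a,\gamma_a(z),z).$$
We get a compactum $K\subset Q$ and extensions $\kappa\colon K\to2^\omega$ and $f\colon K\to Y$ of the first two coordinates. As in \ref{PresentationExists}, the restriction of $f$ to $K_x=\kappa^{-1}(x)$ is a presentation of $N_{A_x}$.

Let $\phi$ map the Cantor set in $I$ onto $K$. Extend $\phi$ to $\Phi\colon I\to Q$ and $f\phi$ to $F\colon I\to Y$. Put $C_x=\phi^{-1}(K_x)$ and
$$\zeta_x(t)=\big(d(t,C_x),\ t\cdot d(t,C_x)\big)\in I^2.$$
The map $\zeta_x$ vanishes exactly on $C_x$ and is injective elsewhere. So the images of $\zeta_x$ and $(\Phi,\zeta_x)$ are copies of $I/C_x$ and $I\cup_{\phi|C_x}K_x$, respectively. Let $X_x\subset Q\times Q\times I^2\times I\cong Q$ be the union of $Y\times\{0\}\times\zeta_x(I)\times\{0\}$ and
$$\big\{\big((1-s)F(t),\ s(1-s)\Phi(t),\ \zeta_x(t),\ s\big):s,t\in I\big\}.$$
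This is the double mapping cylinder \eqref{Cylinder} for the presentation $f|K_x$. It contains a product of two arcs, so it has dimension at least $2$. Now a) and b) follow from \ref{Realization} and \ref{NA}.

The sets $C_x$ are the fibers of the map $\kappa\phi$, so $x\mapsto C_x$ is upper semicontinuous and therefore Borel. The function $\zeta_x$, and with it $X_x$, depends continuously on $C_x$. Hence $x\mapsto X_x$ is Borel.
\end{proof}

\begin{corollary}
No $\mathbf\Sigma^1_2$ subset of $\mathcal K(Q)$, in particular no analytic or coanalytic one, agrees with $\mathcal P$ on the two-dimensional strongly homotopically Hausdorff Peano continua.
\end{corollary}

\begin{proof}
The class $\mathbf\Sigma^1_2$ is closed under Borel preimages, and some $\mathbf\Pi^1_2$ subset of $2^\omega$ is not $\mathbf\Sigma^1_2$.
\end{proof}

\section{Peano subgroups as closed subgroups}

We now determine how much of the closedness criterion of \cite{BDLM} can hold for Peano covering maps. In this section $X$ is any path-connected space, and subgroups need not be normal.

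\begin{lemma}\label{FiniteIndex}
Suppose $G\subset H$ are subgroups of $\pi_1(X,x_0)$ and $G$ is normal of finite index in $H$. If $G$ is Peano, then so is $H$.
\end{lemma}

\begin{proof}
The finite group $H/G$ acts freely on $\widehat X_G$ by the homeomorphisms $[\alpha]_G\mapsto[h\ast\alpha]_G$. The projection $\widehat X_G\to\widehat X_H$ is continuous and open, and its fibers are the orbits.

Two distinct points of a fiber of $p_G$ cannot have the same neighborhoods, since otherwise a constant path would have a non-constant lift. So for some $U$ they lie in different, hence disjoint, sets of the form $B_G(z,U)$. It follows that every point has a neighborhood whose translates under $H/G$ are pairwise disjoint. Thus $\widehat X_G\to\widehat X_H$ is a classical covering map. Two lifts of a path to $\widehat X_H$ with a common origin lift further to paths in $\widehat X_G$ with a common origin, and those are equal.
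\end{proof}

\begin{definition}
The {\bf Peano topology} on $\pi_1(X,x_0)$ is the topology whose closed sets are the intersections of finite unions of cosets of Peano subgroups.
\end{definition}

Conjugates of Peano subgroups are Peano, so translations on both sides and inversion are homeomorphisms. Homomorphisms induced by maps $f\colon X\to Y$ are continuous. Indeed, if $H=f_\ast^{-1}(G)$, then $f$ induces a map $\widehat X_H\to\widehat Y_G$ that is injective on fibers, so $H$ is Peano whenever $G$ is.

This topology differs from the one in \cite{AJMPT}, where Peano subgroups are declared open. Being defined by coverings, it is not a practical test. The content of the next theorem is that no additional subgroups become closed.

\begin{theorem}\label{ClosedThm}
For every subgroup $H$ of $\pi_1(X,x_0)$ the following conditions are equivalent:
\begin{itemize}
\item[a)] $p_H\colon\widehat X_H\to X$ is a Peano covering map,
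\item[b)] $H$ is closed in the Peano topology.
\end{itemize}
\end{theorem}

\begin{proof}
a)$\implies$b) holds by definition.

b)$\implies$a). It suffices to find, for each $w\notin H$, a Peano subgroup that contains $H$ but not $w$. There are finitely many cosets $h_iP_i$ of Peano subgroups whose union contains $H$ but not $w$. Discarding those that miss $H$, we may assume $h_i\in H$. Then $H=\bigcup h_i(H\cap P_i)$. By B.~H.~Neumann's lemma \cite{Neu}, cosets of subgroups of infinite index can be omitted from a finite cover of a group by cosets. So we may assume that every $H\cap P_i$ has finite index in $H$.

Choose a normal subgroup $G$ of finite index in $H$ contained in all $P_i$. Let $P$ be the intersection of all Peano subgroups containing $G$. Then $P$ is Peano, is contained in each $P_i$, and is normalized by $H$. Hence $HP$ is a subgroup in which $P$ is normal of finite index, and it is Peano by \ref{FiniteIndex}. Finally $HP\subset\bigcup h_iP_i$, so $w\notin HP$.
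\end{proof}

Unlike the topology of \cite{BDLM}, a topology with this property cannot in general make multiplication jointly continuous.

\begin{theorem}\label{NoGroupTop}
There is no group topology on $\pi_1(\HE,h_0)$ whose closed normal subgroups are exactly the normal Peano subgroups.
\end{theorem}

\begin{proof}
Put $\Pi=\prod_{n\ge2}\ZZ$ and $\Pi_0=\bigoplus_{n\ge2}\ZZ$, and consider the HNN extension
$$\Gamma=\langle\Pi,t\mid ta=at\text{ for }a\in\Pi_0\rangle.$$
By Britton's lemma \cite{LS}, $\Pi$ embeds in $\Gamma$, and an element of $\Pi$ commutes with $t$ only if it lies in $\Pi_0$. Define an epimorphism from $\pi_1(\HE)=\langle\ell_1\rangle\ast\pi_1(\HE_2)$ to $\Gamma$ by sending $\ell_1$ to $t$ and a loop in $\HE_2$ to its sequence of winding numbers. Let $N$ be its kernel and $N'$ the preimage of the center of $\Gamma$.

The complement $W$ of a point of $\ell_1\setminus\{h_0\}$ deformation retracts onto $\HE_2$. So a loop in $W$ belongs to $N$ if and only if its retractions to the circles $\ell_n$, $n\ge2$, are all null-homotopic. The set $W$ and the open arc $\ell_1\setminus\{h_0\}$ cover $\HE$. Hence $N$ is Peano by \ref{Local}.

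The subgroup $N'$ contains $\ell_n$ for $n\ge2$, but not the infinite concatenation $\ell_2\ast\ell_3\ast\cdots$. That loop is congruent modulo $N'$ to each of its tails. So $N'$ fails (HH) and is not Peano.

On the other hand, $N'$ is the intersection over all $k\in\pi_1(\HE)$ of the sets $\{w:wkw^{-1}k^{-1}\in N\}$. It is therefore closed in every group topology in which $N$ is closed.
\end{proof}

\section{Appendix: Analytic sets of loops}

We verify the definability statement used in \ref{MainExample} and \ref{Complete}. The notation is that of Section \ref{SectionHH}.

\begin{lemma}\label{AnalyticLemma}
If $A\subset2^\omega\times2^\omega$ is analytic, then so is
$$\{(x,\lambda)\in2^\omega\times\Omega(Y):[\lambda]\in N_{A_x}\}.$$
In particular, $N_\emptyset$ is analytic.
\end{lemma}

\begin{proof}
The endpoints of the component of $\lambda^{-1}(Y\setminus\{y_0\})$ containing a given rational number are semicontinuous functions of $\lambda$. Restrictions of $\lambda$ depend continuously on $\lambda$ and the endpoints, and winding numbers depend continuously on loops. Index each pass by its label and its position in time among the passes with that label. It follows that, for each of the countably many indices $i$, the existence of the pass $i$, its endpoints, its sign and its circle are Borel functions of $\lambda$.

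Let $e_i$ be the edge crossed during the pass $i$. Let $t_i$ be the left endpoint of that pass if its sign is positive, and the right endpoint otherwise. The following conditions on $\lambda$ are Borel.
\begin{enumerate}
\item $e_i=e_j$. This says that the labels agree and the restriction of $r\lambda$ between $t_i$ and $t_j$ is null-homotopic. Use \ref{OneDim}.
\item $c_\lambda(e_i)\ne0$. By (1) this number is a Borel function of $\lambda$.
\item The edges $e_i,e_j,e_k$ are distinct and $e_k$ lies between $e_i$ and $e_j$. Indeed, $T\setminus e_k$ has two components, and $\hat\lambda$ goes from one to the other exactly during the passes over $e_k$. So $e_k$ lies between the other two edges if and only if an odd number of passes over $e_k$ occur between the passes $i$ and $j$.
\end{enumerate}

For $e_i\ne e_j$ let $J_{ij}$ be the smallest arc containing both edges. Each of its edges is crossed by $\hat\lambda$, so it is some $e_k$. Let $B_{ij}$ be the set of pairs $(\lambda,\xi)$ such that $J_{ij}$ is defined, $\supp c_\lambda$ is dense in it, and all its labels are initial segments of $\xi$. By (1)--(3), $B_{ij}$ is Borel. If $\supp c_\lambda$ is dense in an arc, then it is dense in the subarc spanned by any two of its members lying on that arc. Hence $\xi\in\Sigma(\supp c_\lambda)$ if and only if $(\lambda,\xi)\in B_{ij}$ for some $i,j$.

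If $(\lambda,\xi)\in B_{ij}$, then $J_{ij}$ has infinitely many edges and only finitely many with each label. So $\xi$ is determined by $\lambda$. By the Lusin--Souslin theorem on injective images of Borel sets \cite{Kec}, the projection $D_{ij}$ of $B_{ij}$ to $\Omega(Y)$ is Borel. Now $[\lambda]\in N_{A_x}$ if and only if $r\lambda$ is null-homotopic and, for all $i,j$,
$$\lambda\notin D_{ij}\quad\text{or}\quad\text{there is }\xi\text{ with }(\lambda,\xi)\in B_{ij}\text{ and }(x,\xi)\in A.$$
This is a countable intersection of analytic conditions.
\end{proof}

\end{document}
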